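\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{custhm}[1]{\trivlist\item[\hskip\labelsep\textbf{Theorem~#1.}]\em}{\endtrivlist}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\surp}{sp}

\title{Short proofs of tight bounds for positive discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janzer, Tomon and Yip recently proved that an $n$-vertex graph of average degree $1\leq d\leq (1/2-\eps)n$ has positive discrepancy $\Omega_\eps(nd^{1/3})$, and deduced the corresponding bound on the bisection width of regular graphs. We give a short, self-contained proof, which sums the cubes of the entries of a single positive semidefinite matrix. It covers all values of $d$ and all degree sequences at once, and gives the constant $\eps/128$ for $n\geq 1+1/\eps$. We also give a short proof from first principles of their $n^{5/4-o(1)}$ bounds for MaxCut and positive discrepancy.
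\end{abstract}

\section{Introduction}

How evenly can the edges of a graph be spread over its vertex subsets? Erd\H os, Goldberg, Pach and Spencer \cite{EGPS} measured this by comparing the number of edges in each subset with the number predicted by the density. We are concerned with the one-sided form of their notion. If $G$ has $n$ vertices and density $p=e(G)/\binom n2$, its \emph{positive discrepancy} is
$$\disc^+(G)=\max_{U\subseteq V(G)}\left(e(G[U])-p\binom{|U|}{2}\right).$$
Throughout, asymptotic notation refers to $n\to\infty$, with the parameters $\eps,\delta,\gamma$ fixed.

\subsection{Positive discrepancy and bisection width}

A balanced complete bipartite graph has positive discrepancy only $O(n)$, but below density $1/2$ much more can be guaranteed. Extending work of Alon \cite{Alon}, R\"aty, Sudakov and Tomon \cite{RST} found the order of the minimum for average degree $d\leq n^{3/4}$, and conjectured the lower bound $\Omega_\eps(nd^{1/3})$ all the way up to $d=(1/2-\eps)n$. Janzer, Tomon and Yip \cite{JTY} confirmed this. Recall that the \emph{bisection width} is the least value of $e(W,W^c)$ over the vertex sets $W$ of size $\lceil n/2\rceil$.

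\begin{theorem}[Janzer--Tomon--Yip {\cite[Theorem 1.2]{JTY}}]\label{thm:main}
For every $\eps>0$, each graph $G$ with $n$ vertices and average degree $d\in[1,(1/2-\eps)n]$ satisfies
$$\disc^+(G)=\Omega_\eps(nd^{1/3}).$$
If $G$ is also regular, its bisection width is at most $dn/4-\Omega_\eps(nd^{1/3})$.
\end{theorem}

A construction of Davis, Huczynska, Johnson and Polhill \cite{DHJP} shows that the exponent $1/3$ is best possible.

The main purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}. The proof in \cite{JTY}, which is the only earlier one we know, quotes the main theorem of \cite{RST} for $d\leq n^{3/4}$. For larger $d$, it removes the vertices of high degree using another result of \cite{RST}. It then proves an eigenvalue bound under a maximum degree condition, by playing the two extreme eigenvalues of a projected adjacency matrix against each other, and finally transfers the conclusion back to $G$. We need none of these steps. Our proof of the discrepancy bound has no separate sparse case and never looks at the degree of a vertex. Its only external input is the Schur product theorem.

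\subsection{Maximum cut and Tur\'an graphs}

The \emph{surplus} $\surp(G)$ is the amount by which the largest cut of $G$ exceeds $e(G)/2$. Two graphs on the same $n$ vertices are \emph{$\delta$-close} if they differ in at most $\delta n^2$ pairs. The empty and the complete graph count as Tur\'an graphs. We also reprove the second main result of \cite{JTY}.

\begin{theorem}[Janzer--Tomon--Yip {\cite[Theorems 1.3 and 1.4]{JTY}}]\label{thm:structure}
Fix $\gamma\in(0,1/4)$ and $\delta>0$. The following hold for all graphs $G$ on $n\geq n_0(\gamma,\delta)$ vertices.
\begin{enumerate}
\item[(i)] If $\surp(G)\leq n^{1+\gamma}$, then $G$ is $\delta$-close to a disjoint union of cliques.
\item[(ii)] If $\disc^+(G)\leq n^{1+\gamma}$, then $G$ is $\delta$-close to a Tur\'an graph.
\end{enumerate}
\end{theorem}

In \cite{JTY}, this is deduced from a spectral theorem of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. We include a one-page proof of that theorem as well. Yip \cite{Yip} has since replaced $n^{1+\gamma}$ by $c_\delta n^{5/4}$ in both parts, as have Xu and Zhou \cite{XZ} in part (ii). Their arguments are longer, and we do not recover this refinement.

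\subsection{Eigenvalues and matrix optimisation}

For a real symmetric $n\times n$ matrix $B$, put $\disc^+(B)=\max_{v\in[-1,1]^n}v^TBv$. The idea that we keep from \cite{JTY} is the following link between this quantity and the eigenvalues of submatrices.

\begin{theorem}[Janzer--Tomon--Yip {\cite[Theorem 1.9]{JTY}}]\label{thm:matrix}
Let $1\leq n'\leq n$. If each $n'\times n'$ principal submatrix of a real symmetric $n\times n$ matrix $B$ has an eigenvalue at least $\lambda$, then $\disc^+(B)\geq\lambda(n-n'+1)$.
\end{theorem}

We observe that this is the second derivative test at a maximum of $v^TBv-\lambda\|v\|^2$. The same function appears in \cite{JTY}, where vectors are pushed to the boundary of the cube until as many coordinates as possible equal $\pm1$, and a similar function is maximised in the proof of \cite[Theorem 1.10]{JTY}. Our only change here is to dispense with the pushing.

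The main saving comes at the next step, where we use that the cubes of the entries of a positive semidefinite matrix have a nonnegative sum. This inequality is classical: for strongly regular graphs it gives the Krein conditions. Entrywise products of this kind also lie behind the bound $\lambda_2=\Omega_\eps(d^{1/3})$ for regular graphs, which is due to Balla \cite{Balla} (see also \cite{BRST,Ihringer,RST}), and triple products are used in \cite{JMTZ}. Our point is that the sum of cubes depends only on the numbers of vertices and edges of the subgraph in question, and that the positive discrepancy controls the number of edges through the parallelogram law. This is why no regularisation is required.

\medskip

\noindent\textbf{Organisation.} Section \ref{sec:prelim} fixes notation and records some elementary facts. Theorem \ref{thm:matrix} is proved in Section \ref{sec:matrix} and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:structure}, which is not needed for either of them, contains the proof of Theorem \ref{thm:structure}.

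\section{Preliminaries}\label{sec:prelim}

We write $\one$ for the all-ones vector, $\one_U$ for the indicator vector of $U$, $J$ for the all-ones matrix, and $B_S$ for the principal submatrix of $B$ indexed by $S$. The notation $X\preceq Y$ means that $Y-X$ is positive semidefinite. The Schur product theorem (see \cite{HJ}) states that if $X,Y\succeq0$, then their entrywise product satisfies $X\circ Y\succeq0$. In particular,
\begin{equation}\label{eq:cubes}
\sum_{i,j}X_{ij}^3=\one^T(X\circ X\circ X)\one\geq0\qquad\text{whenever }X\succeq0.
\end{equation}

For a graph $G$ on $[n]$ with adjacency matrix $A$, average degree $d$ and density $p=d/(n-1)$, we set
$$D=\disc^+(G),\qquad M=A-p(J-I),\qquad Q(x)=x^TMx,\qquad Q(U)=Q(\one_U).$$
Thus $Q(U)=2\big(e(G[U])-p\binom{|U|}{2}\big)$, so that $\max_UQ(U)=2D$ and $Q(\one)=0$. Parts (i) and (ii) of the next lemma are standard, see \cite{RST}.

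\begin{lemma}\label{lem:Q}
We have
\begin{enumerate}
\item[(i)] $Q(x)\leq 2D$ for all $x\in[0,1]^n$;
\item[(ii)] $\disc^+(M)\leq 8D$;
\item[(iii)] $Q(T^c)\geq-2p|T|^2-8D$ for all $T\subseteq[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $M$ has zero diagonal, $Q$ is affine in each coordinate. So its maximum on $[0,1]^n$ is attained at an indicator vector, which gives (i). Hence $Q(\one\pm v)=4Q((\one\pm v)/2)\leq8D$ for all $v\in[-1,1]^n$. Since $Q(\one)=0$, the parallelogram law reads
$$Q(\one+v)+Q(\one-v)=2Q(v).$$
This gives (ii). For (iii), take $v=\one_T$ and use $Q(T)\geq-p|T|^2$.
\end{proof}

\section{From discrepancy to eigenvalues}\label{sec:matrix}

In this section, we prove Theorem \ref{thm:matrix}, starting with the form in which we apply it.

\begin{lemma}\label{lem:delete}
For every real symmetric $n\times n$ matrix $B$ and every $\lambda>0$, there is a partition $[n]=S\cup T$ such that $\lambda|T|\leq\disc^+(B)$ and $B_S\preceq\lambda I$.
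\end{lemma}

\begin{proof}
Let $v$ maximise $F(v)=v^TBv-\lambda\|v\|^2$ on $[-1,1]^n$, and let $T=\{i:|v_i|=1\}$ and $S=T^c$. From $F(v)\geq F(0)=0$ we get $\lambda|T|\leq v^TBv\leq\disc^+(B)$. If $w$ is a sufficiently short vector supported on $S$, then $v\pm w$ lie in the cube, so $2F(w)=F(v+w)+F(v-w)-2F(v)\leq0$. By homogeneity, $B_S\preceq\lambda I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
We may assume that $\lambda>0$. Apply Lemma \ref{lem:delete} with any $\lambda'\in(0,\lambda)$. The hypothesis forces $|S|<n'$, so $\disc^+(B)\geq\lambda'(n-n'+1)$. Now let $\lambda'\to\lambda$.
\end{proof}

\section{Positive discrepancy below density one half}\label{sec:main}

In this section, we prove Theorem \ref{thm:main} in the following explicit form.

\begin{custhm}{\ref{thm:main}'}
Let $\eps>0$ and $n\geq1+1/\eps$. If $G$ has $n$ vertices and average degree $d\in[1,(1/2-\eps)n]$, then
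$$D=\disc^+(G)\geq\frac{\eps}{128}\,nd^{1/3}.$$
If $G$ is also regular, its bisection width is at most $dn/4-(D-d)/2$.
\end{custhm}

This implies Theorem \ref{thm:main}, as $d\leq n^{2/3}d^{1/3}=o(nd^{1/3})$. (With a smaller constant depending on $\eps$, the discrepancy bound also holds for $n<1+1/\eps$, since a single edge gives $D\geq1-p\geq1/4$.)

\begin{proof}
The hypotheses give $\eps<1/2$, $n\geq3$, $pn\leq2d$ and $1-2p\geq\eps$. Let $\lambda=(\eps d)^{1/3}/2$. By Lemmas \ref{lem:delete} and \ref{lem:Q}(ii), there is a partition $[n]=S\cup T$ with
$$\lambda|T|\leq8D\qquad\text{and}\qquad\lambda I-M_S\succeq0.$$
If $|T|\geq\sqrt\eps\,n/8$, then $8D\geq\eps^{5/6}nd^{1/3}/16$, which suffices. So assume that $|T|<\sqrt\eps\,n/8$. Then $s=|S|\geq7n/8$, and therefore
\begin{equation}\label{eq:sizes}
ps(s-1)\geq\frac{pn(n-1)}2=\frac{dn}{2}\qquad\text{and}\qquad2p|T|^2\leq\frac{\eps dn}{16}.
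\end{equation}

The off-diagonal entries of $M$ are $-p$ and $1-p$, and both of these numbers satisfy
$$x^3=p(1-p)(1-2p)+ax,\qquad\text{where }a=1-3p(1-p)\in[0,1].$$
Hence, applying \eqref{eq:cubes} to $\lambda I-M_S$, we obtain
$$\lambda^3s\geq\sum_{i,j\in S,\ i\neq j}M_{ij}^3=p(1-p)(1-2p)s(s-1)+aQ(S).$$
Here $(1-p)(1-2p)\geq\eps/2$, and $aQ(S)\geq-2p|T|^2-8D$ by Lemma \ref{lem:Q}(iii). Together with \eqref{eq:sizes}, this yields
$$\frac{\eps dn}{8}\geq\frac{\eps dn}{4}-\frac{\eps dn}{16}-8D.$$
Thus $D\geq\eps dn/128\geq\eps nd^{1/3}/128$, proving the first assertion.

Now let $G$ be regular, so that $M\one=0$ and $Q(U)=Q(U^c)$ for every $U$. We can then choose a set $U$ with $Q(U)=2D$ whose size $u$ is at least $k=\lceil n/2\rceil$. As $D>0$, we have $u\leq n-1$. The average of $Q(W)$ over the $k$-element sets $W\subseteq U$ is $\frac{k(k-1)}{u(u-1)}\cdot2D\geq D/2$. Choose such a set with $Q(W)\geq D/2$. Since $\one_W^TM\one_{W^c}=-Q(W)$, we get
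\[
e(W,W^c)=pk(n-k)-Q(W)\leq\frac{pn^2}{4}-\frac D2\leq\frac{dn}{4}+\frac d2-\frac D2.\qedhere
\]
\end{proof}

\section{Unions of cliques and Tur\'an graphs}\label{sec:structure}

In this section, we prove Theorem \ref{thm:structure}. We begin with its spectral counterpart.

\begin{proposition}[Jin--Milojevi\'c--Tomon--Zhang {\cite[Theorem 1.4]{JMTZ}}]\label{prop:spectral}
Fix $\gamma\in(0,1/4)$ and $\delta>0$. For large $n$, every $n$-vertex graph whose adjacency matrix satisfies $A+n^\gamma I\succeq0$ is $\delta$-close to a disjoint union of cliques.
\end{proposition}

The plan is that of Zhang \cite{Zhang} and of \cite{JMTZ}: take the trace of the identity $A\circ A=A$ on a subspace spanned by products of eigenvectors, deduce a low-rank approximation, and count induced paths. We shorten it in two places. We index the recursion by rank instead of by eigenvalue size, after which it can be solved in one line. We also bound the diagonal of the approximation directly, which avoids a regularity partition.

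Let $\lambda=n^\gamma$ and $X=A+\lambda I\succeq0$. Let $\mu_1\geq\dots\geq\mu_n\geq0$ be the eigenvalues of $X$, with orthonormal eigenvectors $v_1,\dots,v_n$. For every positive integer $r$, put
$$L_r=\sum_{i\leq\min(r,n)}\mu_iv_iv_i^T\qquad\text{and}\qquad\sigma(r)=\frac{\trace L_r}{n}.$$
We use Ky Fan's maximum principle (see \cite{HJ}): if $P$ is an orthogonal projection of rank $m$, then $\trace(PX)\leq\mu_1+\dots+\mu_m$.

\begin{lemma}\label{lem:decay}
We have $\mu_r\leq2nr^{2\gamma-1}$ for every $r\in[n]$.
\end{lemma}

\begin{proof}
Let $r$ be any positive integer and let $L=L_r$. By the Schur product theorem, $(X-L)\circ(X+L)\succeq0$, so
$$L\circ L\preceq X\circ X=A+\lambda^2I\preceq X+\lambda^2I.$$
Let $P$ be the orthogonal projection onto the span of the vectors $v_i\circ v_j$ with $i,j\leq\min(r,n)$. This span contains the column space of $L\circ L$, and its dimension is $m\leq\min(r^2,n)\leq r^{4\gamma}n^{1-2\gamma}$. By the Cauchy--Schwarz inequality and Ky Fan's principle,
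$$n\sigma(r)^2\leq\sum_iL_{ii}^2=\trace\big(P(L\circ L)\big)\leq\trace(PX)+\lambda^2m\leq n\sigma(r^2)+nr^{4\gamma}.$$
The number $C=\sup_r\sigma(r)/r^{2\gamma}$ is finite, as $\sigma(r)\leq\lambda$. Dividing the last display by $nr^{4\gamma}$ gives $C^2\leq C+1$, so $C\leq2$. Finally, $r\mu_r\leq n\sigma(r)\leq2nr^{2\gamma}$.
\end{proof}

A \emph{cherry} is an induced path on three vertices. Graphs with few cherries are close to unions of cliques, as shown by Alon and Shapira \cite{AS}. For completeness, we include the greedy argument of Xu and Zhou \cite[Lemma 3.2]{XZ}.

\begin{lemma}\label{lem:cherry}
Let $\theta>0$. An $n$-vertex graph with at most $\theta^2n^3$ cherries is $3\theta$-close to a disjoint union of cliques.
\end{lemma}

\begin{proof}
As long as the current graph has more than $\theta n^2$ edges, averaging gives a vertex $v$ lying in fewer than $2\theta n\deg(v)$ of its cherries. Turn the closed neighbourhood of $v$ into an isolated clique and set it aside. Each pair changed in this step forms a cherry with $v$, so all such steps together cost at most $2\theta n^2$ changes. At the end, delete the at most $\theta n^2$ remaining edges.
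\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spectral}]
Let $\theta=\delta/3$. The series $\sum_rr^{4\gamma-2}$ converges, so by Lemma \ref{lem:decay} there is $k=k(\gamma,\delta)$ such that $L=L_k$ satisfies
$$\sum_{u,v}(X_{uv}-L_{uv})^2=\sum_{r>k}\mu_r^2\leq\frac{\theta^2n^2}{200}.$$
Call a pair $u\neq v$ \emph{bad} if $|A_{uv}-L_{uv}|>0.1$. There are at most $\theta^2n^2/2$ bad pairs.

Write $L_{uv}=\langle y_u,y_v\rangle$ with $y_1,\dots,y_n\in\mathbb R^k$, and call a vertex $u$ \emph{bad} if $\|y_u\|^2>1.1$. Fix a finite $0.01$-net of the unit sphere of $\mathbb R^k$. Every bad vertex lies in $W_z=\{u:\langle y_u,z\rangle\geq1.01\}$ for some unit vector $z$ of the net. As $L\preceq X$, we have
$$(1.01|W_z|)^2\leq\Big\|\sum_{u\in W_z}y_u\Big\|^2\leq\one_{W_z}^TX\one_{W_z}\leq|W_z|^2+\lambda|W_z|.$$
Hence $|W_z|\leq50\lambda$, and there are only $O_k(\lambda)=o(n)$ bad vertices.

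Every cherry contains a bad vertex or a bad pair. Indeed, if a cherry with edges $uv$ and $vw$ contained neither, then
$$0\leq\|y_u-y_v+y_w\|^2\leq3\cdot1.1-4\cdot0.9+2\cdot0.1<0.$$
So there are at most $\theta^2n^3/2+o(n^3)$ cherries, and Lemma \ref{lem:cherry} completes the proof.
\end{proof}

It remains to combine Proposition \ref{prop:spectral} with Lemma \ref{lem:delete}. As in \cite{JTY}, we obtain (ii) from (i) by complementation. The degree estimate used to balance the parts is \cite[Lemma 4.1]{XZ}.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Fix $\gamma'\in(\gamma,1/4)$.

(i) The form $-v^TAv$ is affine in each coordinate, so it is maximised on $[-1,1]^n$ at a sign vector. It follows that $\disc^+(-A)=4\surp(G)$. Lemma \ref{lem:delete}, applied to $-A$ with $\lambda=(n/2)^{\gamma'}$, gives a set $S$ of $n-o(n)$ vertices with $A_S+|S|^{\gamma'}I\succeq0$. By Proposition \ref{prop:spectral}, $G[S]$ is $(\delta/2)$-close to a disjoint union of cliques. Isolating the other vertices costs $o(n^2)$ further changes.

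(ii) Suppose that there is a sequence of counterexamples with $n\to\infty$. Passing to a subsequence, we may assume that $1-d/n$ tends to a limit $q$. Then $q>0$, since otherwise $G$ would be $o(1)$-close to the complete graph.

The adjacency matrix of the complement $\overline G$ satisfies $-\overline A=M-(1-p)(J-I)\preceq M+I$. So Lemma \ref{lem:Q}(ii) gives $4\surp(\overline G)\leq8D+n\leq n^{1+\gamma'}$ for large $n$. By (i), $G$ is $o(1)$-close to a complete multipartite graph $H$.

Let $Z$ be the set of vertices of degree less than $d$ in $G$, and define $\tau\in[0,1]$ by $\tau n^2=\sum_{v\in Z}(d-\deg_G v)=-\one_Z^TM\one$. By Lemma \ref{lem:Q}(i),
$$2D\geq Q(\one-\tau\one_Z)=2\tau^2n^2+\tau^2Q(Z)\geq\tau^2n^2.$$
Thus $\sum_v|\deg_Gv-d|=2\tau n^2=o(n^2)$, and so $\sum_v|\deg_Hv-d|=o(n^2)$ as well. The part of $H$ containing $v$ has size $n-\deg_Hv$. Hence all but $o(n)$ vertices lie in parts of size $(q+o(1))n$. As $q>0$, the number of these parts is bounded, so moving $o(n)$ vertices turns $H$ into a Tur\'an graph. Therefore $G$ is $o(1)$-close to a Tur\'an graph, a contradiction.
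\end{proof}

\section{Concluding remarks}

The proofs show where the two thresholds come from. In Theorem \ref{thm:main}, the quantity $p(1-p)(1-2p)$ is the third central moment of a Bernoulli variable with mean $p$. It changes sign at density $1/2$, and comparing its $n^2$ off-diagonal copies with $n$ diagonal copies of $\lambda^3$ produces the exponent $1/3$. In Theorem \ref{thm:structure}, the condition $\gamma<1/4$ is exactly what makes the series $\sum_rr^{4\gamma-2}$ converge.

\end{document}
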